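# Reading digits backwards: a short proof of the dimension bound for measures with arithmetically restricted spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayoush, Stolyarov and Wojciechowski bounded from below the Hausdorff dimension of a positive measure on the circle whose spectrum is restricted modulo $q$. We give a short elementary proof, based on the chain rule for the base-$q$ digits read from right to left. Their uncertainty principle, including its strict form, follows by bounding each factor. Their general entropy bound follows from Chebyshev's inequality. We also show that the entropy bound is always attained.

## 1. Known results and what is new

Fix an integer $q\ge 2$ and a set $B\subset\mathbb Z_q\setminus\{0\}$. Put
$$C_B=\{q^r l:\ r\ge0,\ l\in\mathbb Z,\ l \bmod q\in B\}\cup\{0\}.$$
Write $e(t)=e^{2\pi it}$ and $\hat\mu(n)=\int e(-nx)\,d\mu(x)$. Let $M_B$ be the set of non-zero finite positive Borel measures on $\mathbb T=\mathbb R/\mathbb Z$ with $\hat\mu=0$ outside $C_B$. The lower Hausdorff dimension of $\mu$ is
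$$\dim_H\mu=\inf\{\dim_H F:\ F\text{ Borel},\ \mu(F)>0\}.$$

For a probability vector $p$ on $\mathbb Z_q$, let
$$\hat p(m)=\sum_j p(j)\,e(-mj/q),\qquad \operatorname{Ent}(p)=-\sum_j p(j)\log p(j),$$
with natural logarithms and $0\log0=0$. Let $P_B$ be the set of probability vectors with $\hat p=0$ outside $B\cup\{0\}$. This set is compact and contains the uniform vector. Put
$$h_B=\min_{p\in P_B}\operatorname{Ent}(p).$$

Ayoush, Stolyarov and Wojciechowski proved the following uncertainty principle, and deduced it from the more general Theorem 2.

**Theorem 1** ([1, Theorem 1.3]). *Let $\mu\in M_B$, and suppose that $B\subset H\setminus\{0\}$ for a subgroup $H$ of $\mathbb Z_q$. Then*
$$\dim_H\mu\ge 1-\frac{\log|H|}{\log q}.$$
*If the inclusion is proper, the right side can be increased by some $\delta>0$ independent of $\mu$. In particular, if $B\neq\mathbb Z_q\setminus\{0\}$, then $\dim_H\mu$ is bounded away from zero on $M_B$.*

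**Theorem 2** ([1, Theorem 2.8]). *Every $\mu\in M_B$ satisfies*
$$\dim_H\mu\ge \frac{h_B}{\log q}.$$

In [1] the last bound is written as $1+\kappa'(1)/\log q$, where, by formula (2.6) there,
$$\kappa'(1)=\inf\Big\{-\frac1q\sum_j(1+v_j)\log(1+v_j):\ v\in W_B,\ v_j\ge-1\text{ for all }j\Big\}.$$
Here $W_B$ is the space of real vectors whose Fourier transform is supported in $B$. (Definition 2.5 of the arXiv version says "vanishes on $B$". This is a misprint, as Sections 3 and 4 there show.) The substitution $p(j)=(1+v_j)/q$ gives $\kappa'(1)=h_B-\log q$, so the two bounds are the same.

**The earlier proof.** The only earlier proof I know is that of [1], which adapts methods from [2] and [3]. It mollifies $\mu$ at each scale, samples the result on a tree, and forms the Gundy–Varopoulos backwards martingale [4]. It bounds the $L^p$ growth of this martingale by an extremal function $\kappa(1/p)$, applies Hölder's inequality, and differentiates $\kappa$ at $1$. A covering argument with a pigeonhole over scales then gives Theorem 2. Theorem 1 needs a further analysis of extreme points and strict convexity.

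**What is new.** The proof in Section 2 works directly with the masses of $q$-adic intervals. It uses no mollification, $L^p$ growth estimate, function $\kappa$, pigeonhole over scales or extreme points. Both theorems come from one product formula, and Theorem 1 no longer depends on Theorem 2. The tools taken for granted are the uniqueness theorem for Fourier coefficients, Chebyshev's inequality and the Borel–Cantelli lemma. Theorem 1 needs only the first.

We also obtain three facts that are not stated in the arXiv version of [1].

- Every $q$-adic interval $I$ of length $q^{-N}$ satisfies $\mu(I)\le\big((|B|+1)/q\big)^N\mu(\mathbb T)$.
- Theorem 1 holds with $\delta=\log2/\log q$.
- The bound in Theorem 2 is attained for every $q$ and $B$.

**Credit for ideas.** The observation that the spectral condition constrains the backward filtration comes from [1]. Lemma 4 below is the counterpart of Lemmas 2.3 and 2.6 there. Comparing information with conditional entropy is the idea behind the local entropy averages of Llorente–Nicolau [5] and Hochman–Shmerkin [6]; see also [7]. Those works condition each digit on the earlier digits, whereas we condition on finitely many later ones. Passing to square indices is the classical device from Rajchman's strong law of large numbers.

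## 2. The proof

Normalize $\mu$ to be a probability measure and identify $\mathbb T$ with $[0,1)$. Let $X$ be a random point with law $\mu$, and let $X_k=\lfloor q^kX\rfloor \bmod q$ be its $k$-th digit. Let $I_N(x)$ be the interval $[aq^{-N},(a+1)q^{-N})$, $a\in\mathbb Z$, that contains $x$. Put
$$L_N=-\log\mu(I_N(X)).$$
The intervals are nested, so $L_N$ is non-decreasing in $N$.

We first recall the textbook mass distribution principle, in Billingsley's form [8], together with its proof.

**Lemma 3.** *If $\liminf L_N/N\ge h$ almost surely, then $\dim_H\mu\ge h/\log q$.*

*Proof.* Let $\mu(F)>0$ and $0<s<h/\log q$. For some $N_0$, the set
$$E=\{x\in F:\ \mu(I_N(x))\le q^{-sN}\text{ for all }N\ge N_0\}$$
has positive measure. An arc $U$ with $q^{-N-1}<|U|\le q^{-N}$ meets at most two $q$-adic intervals of length $q^{-N}$. If $N\ge N_0$, this gives $\mu(E\cap U)\le 2q^s|U|^s$. So every sufficiently fine cover of $F$ by arcs has $\sum|U|^s\ge\mu(E)/(2q^s)$, and $\dim_HF\ge s$. ∎

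The spectral hypothesis is used only in the next lemma.

**Lemma 4.** *Let $\mu\in M_B$ and $1\le k\le N$. The conditional law $p_k$ of $X_k$ given $X_{k+1},\dots,X_N$ belongs to $P_B$ almost surely.*

For $k=N$ there is no conditioning.

*Proof.* Fix a residue $m\notin B\cup\{0\}$. Let $\nu$ be the law of $q^{k-1}X \bmod 1$, the point with digits $X_k,X_{k+1},\dots$. The complex measure
$$\sigma(E)=\sum_{j=0}^{q-1}e(-mj/q)\,\nu(E+j/q)$$
has Fourier coefficients
$$\hat\sigma(n)=\hat\mu(q^{k-1}n)\sum_{j=0}^{q-1}e\big((n-m)j/q\big).$$
If $n\equiv m\pmod q$, the first factor vanishes because $q^{k-1}n\notin C_B$. Otherwise the second factor vanishes. Hence $\sigma=0$.

Let $J$ be the interval of points whose expansion begins with the digits $0,a_{k+1},\dots,a_N$. Then
$$0=\sigma(J)=\sum_{j=0}^{q-1} e(-mj/q)\,\mathbb P(X_k=j,\ X_{k+1}=a_{k+1},\dots,X_N=a_N).$$
Dividing by $\mathbb P(X_{k+1}=a_{k+1},\dots,X_N=a_N)$, when it is positive, gives $\hat p_k(m)=0$. ∎

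For fixed $N$, the chain rule for conditional probabilities, starting from the last digit, says that almost surely
$$\mu(I_N(X))=p_N(X_N)\,p_{N-1}(X_{N-1})\cdots p_1(X_1).\tag{1}$$

**Proof of Theorem 1.** By Fourier inversion on $\mathbb Z_q$, every $p\in P_B$ satisfies
$$p(j)=\frac1q\sum_{m\in B\cup\{0\}}\hat p(m)\,e(mj/q)\le\frac{|B|+1}{q}.$$
By (1), every $q$-adic interval of length $q^{-N}$ therefore has mass at most $((|B|+1)/q)^N$. Lemma 3 gives
$$\dim_H\mu\ge1-\frac{\log(|B|+1)}{\log q}.$$
Finally, $|B|+1\le|H|$, with strict inequality if the inclusion $B\subset H\setminus\{0\}$ is proper. The last assertion of the theorem is the case $H=\mathbb Z_q$. ∎

**Proof of Theorem 2.** Fix $N$ and put
$$Z_k=-\log p_k(X_k)-\operatorname{Ent}(p_k),\qquad 1\le k\le N.$$
By (1) and Lemma 4,
$$L_N\ge Nh_B+Z_1+\dots+Z_N.$$

Each $Z_k$ is a function of $X_k,\dots,X_N$. Given $X_{k+1},\dots,X_N$, it has mean zero, by the definition of entropy. Hence $\mathbb E Z_kZ_l=0$ for $k<l$. A variance is at most the corresponding second moment, and $t\log^2t\le 1$ on $[0,1]$, so
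$$\mathbb EZ_k^2\le\mathbb E\sum_jp_k(j)\log^2p_k(j)\le q.$$
Thus $\mathbb E(Z_1+\dots+Z_N)^2\le qN$. For every $\varepsilon>0$, Chebyshev's inequality gives
$$\mathbb P\big(L_N<N(h_B-\varepsilon)\big)\le\frac{q}{\varepsilon^2N}.$$

This holds for every $N$, and the right side is summable over the squares $N=n^2$. By the Borel–Cantelli lemma, $\liminf L_{n^2}/n^2\ge h_B$ almost surely. For $n^2\le N<(n+1)^2$, monotonicity gives $L_N/N\ge L_{n^2}/(n+1)^2$. Hence $\liminf L_N/N\ge h_B$ almost surely, and Lemma 3 applies. ∎

## 3. Complements

Both theorems are now proved. This section shows that the bounds are sharp and recovers the application given in [1].

### 3.1. Theorem 2 is always sharp

**Proposition 5.** *For every $q$ and $B$, some $\mu\in M_B$ has $\dim_H\mu=h_B/\log q$.*

*Proof.* Choose $p\in P_B$ with $\operatorname{Ent}(p)=h_B$. Let $\xi_1,\xi_2,\dots$ be independent digits with law $p$, and let $\mu$ be the law of $\sum_k\xi_kq^{-k} \bmod 1$. Then
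$$\hat\mu(n)=\prod_{k\ge1}\ \sum_{j=0}^{q-1}p(j)\,e(-nj/q^k).$$
If $n\notin C_B$, then $n=q^rl$ with $l\bmod q\notin B\cup\{0\}$. The factor with $k=r+1$ is then $\hat p(l)=0$. So $\mu\in M_B$.

If $p$ is a point mass, then so is $\mu$, and $\dim_H\mu=0=h_B$. Otherwise the $\xi_k$ are almost surely the digits of their sum. By the strong law of large numbers, $\mu$ is carried by the set of points in which each digit $j$ has limiting frequency $p(j)$. Eggleston's theorem [9] states that this set has Hausdorff dimension $\operatorname{Ent}(p)/\log q$. Together with Theorem 2, this gives equality. ∎

### 3.2. The gap in Theorem 1

**Proposition 6.** *In Theorem 1 one may take $\delta=\log2/\log q$. This is optimal when $B\cup\{0\}$ is a subgroup of index two in $H$.*

*Proof.* Pick $m\in H\setminus(B\cup\{0\})$ and $p\in P_B$. The annihilator
$$K=\{j\in\mathbb Z_q:\ e(lj/q)=1\text{ for all }l\in H\}$$
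has $q/|H|$ elements. The character $j\mapsto e(-mj/q)$ is constant on the cosets of $K$. By Fourier inversion, so is $p$.

In the sum $\hat p(m)=0$, the coset $j+K$ contributes a number of modulus $|K|p(j)$. The remaining terms have total modulus at most $1-|K|p(j)$. Hence $p(j)\le1/(2|K|)=|H|/(2q)$. Now (1) and Lemma 3 give the stated $\delta$.

If $B\cup\{0\}$ is a subgroup of index two in $H$, the uniform distribution on its annihilator lies in $P_B$ and has entropy $\log(2q/|H|)$. Optimality follows from Proposition 5. ∎

In particular, $\dim_H\mu\ge\log2/\log q$ for all $\mu\in M_B$ whenever $B\ne\mathbb Z_q\setminus\{0\}$. The case $q=4$ appears in [1, Section 7].

### 3.3. Riesz products

**Corollary 7** ([1, Theorem 1.4]). *Let $q\ge3$ and $a\in[-1,1]$. The Riesz product $\mu_{a,q}=\prod_{k\ge0}(1+a\cos2\pi q^kx)$ satisfies*
$$\dim_H\mu_{a,q}\ge1-\frac1{q\log q}\sum_{j=1}^{q-2}u_j\log u_j,\qquad u_j=1-\frac{\cos((2j+1)\pi/q)}{\cos(\pi/q)}.$$

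*Proof.* The spectrum of $\mu_{a,q}$ consists of finite sums $\sum\epsilon_kq^k$ with $\epsilon_k\in\{0,\pm1\}$. So $\mu_{a,q}\in M_B$ for $B=\{1,q-1\}$. The elements of $P_B$ are the non-negative vectors of the form
$$p(j)=\frac1q\Big(1-\operatorname{Re}\big(z\,e(j/q)\big)\Big),\qquad z\in\mathbb C.$$
Non-negativity says that $z$ lies in the regular $q$-gon with vertices $e\big(\frac{2l+1}{2q}\big)/\cos\frac\pi q$, $0\le l<q$. Entropy is concave, so its minimum is attained at a vertex, where $p(j)=u_{j+l}/q$. Since $u_j$ has period $q$ and $u_0=u_{q-1}=0$, we get
$$h_B=\log q-\frac1q\sum_{j=1}^{q-2}u_j\log u_j.$$
Apply Theorem 2. ∎

## References

1. R. Ayoush, D. Stolyarov, M. Wojciechowski, *Hausdorff dimension of measures with arithmetically restricted spectrum*, Ann. Fenn. Math. 46 (2021), 537–551. Numbering follows arXiv:2002.06443.
2. R. Ayoush, D. Stolyarov, M. Wojciechowski, *Martingale approach to Sobolev embedding theorems*, arXiv:1811.08137.
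3. D. Stolyarov, M. Wojciechowski, *Dimension of gradient measures*, C. R. Math. 352 (2014), 791–795.
4. R. F. Gundy, N. Th. Varopoulos, *A martingale that occurs in harmonic analysis*, Ark. Mat. 14 (1976), 179–187.
5. J. G. Llorente, A. Nicolau, *Regularity properties of measures, entropy and the law of the iterated logarithm*, Proc. London Math. Soc. 89 (2004), 485–524.
6. M. Hochman, P. Shmerkin, *Local entropy averages and projections of fractal measures*, Ann. of Math. 175 (2012), 1001–1059.
7. P. Shmerkin, *Porosity, dimension, and local entropies: a survey*, arXiv:1110.5682.
8. P. Billingsley, *Ergodic Theory and Information*, Wiley, 1965.
9. H. G. Eggleston, *The fractional dimension of a set defined by decimal properties*, Quart. J. Math. Oxford 20 (1949), 31–36.
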